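\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PPhi}{\mathbf{\Phi}}
\newcommand{\PPsi}{\mathbf{\Psi}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\renewcommand{\Re}{\mathrm{Re}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
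\newtheorem*{CiteThm}{Theorem}
\newtheorem{BigThm}{Theorem}
\newtheorem{BigCoro}[BigThm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title[Dominating surface group actions]{Dominating surface group actions on metric spaces:\\ the optimal curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed oriented surface of negative Euler characteristic, and $\rho$ an isometric action of $\pi_1(S)$ on a metric space $M$. Let $\Dom(\rho)$ be the set of Fuchsian representations that admit an equivariant strict contraction $\H^2\to M$. Tholozan proved that a non-empty $\Dom(\rho)$ is homeomorphic to the Teichm\"uller space of $S$ when $M$ is a Hadamard manifold of curvature at most $-1$. We extend his theorem, including the continuous dependence on $\rho$, to all complete $\CAT(-1)$ spaces, with no smoothness or local compactness assumption. The main tool is a sharp Bochner inequality for harmonic maps from surfaces to such spaces. We then show that the bound $-1$ is optimal in every genus: for each $\kappa\in(-1,0)$, there is an action on the plane of constant curvature $\kappa$ for which $\Dom(\rho)$ has infinitely many connected components.
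\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Dominated representations}

Throughout, $S$ is a closed oriented surface of negative Euler characteristic and $\Gamma=\pi_1(S)$. A point of the Teichm\"uller space $\Teich(S)$ is written $X$ when viewed as a complex structure, and $j$ when viewed as a Fuchsian representation $\Gamma\to\PSL(2,\R)$. For a metric space $M$ and a representation $\rho:\Gamma\to\Isom(M)$, set
\[\Lip(j,\rho)=\inf\{\lambda\mid \text{there is a $(j,\rho)$-equivariant $\lambda$-Lipschitz map }\H^2\to M\}.\]
One says that $j$ \emph{strictly dominates} $\rho$ if $\Lip(j,\rho)<1$. We write $\Dom(\rho)\subset\Teich(S)$ for the set of such $j$. The notion comes from anti-de Sitter geometry: by the work of Salein \cite{Salein} and Kassel \cite{Kassel}, for $\rho$ with values in $\PSL(2,\R)$, the pair $(j,\rho)$ acts properly on $\PSL(2,\R)$ exactly when $j\in\Dom(\rho)$.

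Call $\rho$ \emph{Fuchsian on a plane} if there is a $(j,\rho)$-equivariant isometric embedding $\H^2\to M$ for some $j\in\Teich(S)$. If $M$ is $\CAT(-1)$, such a representation is never strictly dominated, as one sees by projecting onto the plane and comparing areas. There is no other obstruction.

\begin{CiteThm}[Deroin--Tholozan \cite{DT}, Martin-Baillon \cite{MB}]
If $M$ is a complete $\CAT(-1)$ space and $\rho$ is not Fuchsian on a plane, then $\Dom(\rho)$ is not empty.
\end{CiteThm}

Deroin and Tholozan treated Riemannian targets, and the case $M=\H^2$ is also due to Gu\'eritaud, Kassel and Wolff \cite{GKW}. Daskalopoulos, Mese, Sanders and Vdovina \cite{DMSV} treated convex cocompact actions on metric spaces, using conformal harmonic maps. Martin-Baillon obtained the general case with discrete harmonic maps.

The last two works produce dominating representations but do not describe the set of all of them. Such a description is known for smooth targets. Give $\Hom(\Gamma,\Isom(M))$ the topology of pointwise convergence, and let $\Rep(S,\Isom(M))$ be its quotient by conjugation. Let $\Rep_{nf}(S,\Isom(M))$ consist of the classes that are not Fuchsian on a plane, and let $\Dom(S,\Isom(M))$ be the set of pairs $(j,[\rho])$ with $j\in\Dom(\rho)$.

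\begin{CiteThm}[Tholozan \cite{Tholozan}]
If $M$ is a complete simply connected Riemannian manifold of sectional curvature at most $-1$, then $\Dom(S,\Isom(M))$ is fiberwise homeomorphic to $\Teich(S)\times\Rep_{nf}(S,\Isom(M))$.
\end{CiteThm}

Later developments include punctured surfaces \cite{Sagman} and domination by non-Fuchsian representations \cite{DMS}, both with Riemannian targets.

\subsection{Topology of $\Dom(\rho)$}

Tholozan's theorem assumes that the target is smooth and that its curvature is at most $-1$. We show that the first assumption can be dropped and that the second cannot be relaxed.

\begin{BigThm}\label{t:main}
Let $M$ be any complete $\CAT(-1)$ space. Then there is a homeomorphism
\[\PPsi:\Teich(S)\times\Rep_{nf}(S,\Isom(M))\longrightarrow\Dom(S,\Isom(M))\]
of the form $(X,\rho)\mapsto(\PPsi_\rho(X),\rho)$. In particular, $\Dom(\rho)$ is homeomorphic to $\R^{-3\chi(S)}$ unless $\rho$ is Fuchsian on a plane.
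\end{BigThm}

This covers complete $\R$-trees, hyperbolic buildings, universal covers of hyperbolic cone surfaces with angles at least $2\pi$, and infinite-dimensional hyperbolic spaces. Nothing is assumed about the action, which may for instance fix a point at infinity. For Riemannian $M$, the map $\PPsi$ is that of \cite{DT,Tholozan}.

\begin{BigThm}\label{t:sharp}
For every $S$ and every $\alpha\in(0,1)$, there is a representation $\rho:\Gamma\to\Isom(\H^2)$ such that, for all $\beta\in(0,\alpha]$, the set
\[\{j\in\Teich(S)\mid\Lip(j,\rho)<\beta\}\]
has infinitely many connected components. If the genus of $S$ is even, $\rho$ takes values in $\PSL(2,\R)$.
\end{BigThm}

In odd genus our examples contain orientation-reversing isometries. The plane of curvature $-\alpha^2$ is $\H^2$ with its distance divided by $\alpha$, so the two theorems together determine the range of curvature bounds for which Tholozan's theorem holds.

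\begin{BigCoro}
For every $S$ and every $\kappa<0$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $\kappa\leq-1$;
\item[$(ii)$] for every action $\rho$ on a complete $\CAT(\kappa)$ space, $\Dom(\rho)$ is empty or homeomorphic to $\Teich(S)$;
\item[$(iii)$] for every action $\rho$ on the plane of constant curvature $\kappa$, $\Dom(\rho)$ has finitely many connected components.
\end{itemize}
\end{BigCoro}

In particular, the theorem does not extend to $\CAT(0)$ spaces.

\subsection{Further applications}

Dividing the distance of a $\CAT(-1)$ space by $\alpha>1$ gives a $\CAT(-\alpha^2)$ space, which contains no copy of $\H^2$. A rescaled $\R$-tree is again an $\R$-tree. Theorem \ref{t:main} therefore gives the following, which is in \cite{Tholozan} for Riemannian $M$.

\begin{BigCoro}
Let $M$ be a complete $\CAT(-1)$ space and $\alpha>1$, or a complete $\R$-tree and $\alpha>0$. Then $\{(j,\rho)\mid\Lip(j,\rho)<\alpha\}$ is fiberwise homeomorphic to $\Teich(S)\times\Rep(S,\Isom(M))$.
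\end{BigCoro}

Surfaces with boundary are handled by doubling.

\begin{BigCoro}
Let $\Sigma$ be a compact oriented surface with non-empty boundary and $\chi(\Sigma)<0$, and $\Teich(\Sigma)$ the space of its hyperbolic structures with geodesic boundary. For every action $\rho$ of $\pi_1(\Sigma)$ on a complete $\CAT(-1)$ space, the structures whose holonomy strictly dominates $\rho$ form a set homeomorphic to $\Teich(\Sigma)$.
\end{BigCoro}

\begin{proof}
Let $S$ be the double of $\Sigma$, with reflection $\iota$ and folding map $q:S\to\Sigma$. The representation $\rho'=\rho\circ q_*$ is not injective, hence not Fuchsian on a plane. Folding and projecting onto the convex core are both $1$-Lipschitz. So a structure on $\Sigma$ strictly dominates $\rho$ if and only if its double strictly dominates $\rho'$. Since $q\circ\iota=q$, the characterization of $\PPsi_{\rho'}$ in Proposition \ref{p:min} shows that it commutes with $\iota$. It thus restricts to a homeomorphism between the fixed sets of $\iota$ in $\Teich(S)$ and in $\Dom(\rho')$. The fixed points of $\iota$ are the doubles.
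\end{proof}

\subsection{Structure of the article and strategy of the proof}

The map $\PPsi_\rho$ matches the Hopf differentials of two harmonic maps. To see that it takes values in $\Dom(\rho)$, Deroin and Tholozan use the Bochner formula for the holomorphic energy density. Bochner inequalities for singular targets have been proved by Mese \cite{Mese}, Freidin \cite{Freidin} and Zhang--Zhong--Zhu \cite{ZZZ}. They concern the energy density or the pointwise Lipschitz constant, whereas we need an inequality that is an equality for all harmonic diffeomorphisms of $\H^2$. We prove one in Section \ref{s:harmonic}, by applying the difference quotient method of Korevaar and Schoen \cite{KS1} along all holomorphic vector fields and choosing the best field at each point.

Section \ref{s:homeo} deduces Theorem \ref{t:main}. The variational argument used there is Tholozan's. It requires the continuity of the energy with respect to $\rho$, which the appendix establishes without local compactness.

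Section \ref{s:sharp} proves Theorem \ref{t:sharp} and is independent of the rest. We fold $S$ along a curve $c$ onto an orbifold with a cone point of large order $n$. A hyperbolic structure with $\Lip<\alpha$ cannot pinch $c$, and its twisting around $c$ must be close to a multiple of $n$. That multiple distinguishes the components.

\section{Harmonic maps to $\CAT(-1)$ spaces}\label{s:harmonic}

In this section and the next, $M$ is a complete $\CAT(-1)$ space.

\subsection{Existence theorems and the energy functional}

Let $f$ be a locally Lipschitz map from a surface to $M$. At almost every point $z$ there is a non-negative quadratic form $f^*g_M$ such that, writing $|df(\xi)|^2=f^*g_M(\xi)$, one has $d(f(z),f(z+\xi))=|df(\xi)|+o(|\xi|)$; see \cite{Kirchheim} and \cite[Section 2.3]{KS1}. In a conformal coordinate, write
\[f^*g_M=e\,|dz|^2+\phi\,dz^2+\bar\phi\,d\bar z^2.\]
The \emph{Hopf differential} of $f$ is $\Phi=\phi\,dz^2$. Define $H\geq|\phi|\geq L\geq0$ by $H+L=e$ and $HL=|\phi|^2$. The smallest eigenvalue of $f^*g_M$ is
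\[\sigma=e-2|\phi|=(\sqrt H-\sqrt L)^2.\]
We add a subscript when several maps are present.

For a metric $g$ on $S$ and a $\rho$-equivariant Lipschitz map $f:\tilde S\to M$, the \emph{energy} of $f$ is $E_g(f)=\frac12\int_S\Tr_g(f^*g_M)\Vol_g$. Its infimum over $f$ depends only on $\rho$ and on the point $X\in\Teich(S)$ defined by $g$. We denote it $\E(X,\rho)$, and call a minimizer \emph{harmonic}. A harmonic map minimizes the energy on small discs for its own boundary values. Its Hopf differential is holomorphic, by the usual variation of the domain.

\begin{CiteThm}[Korevaar--Schoen \cite{KS1,KS2}]
If $\rho$ fixes no point of $\partial_\infty M$, then a $\rho$-equivariant harmonic map exists for every metric $g$. Its Lipschitz constant is at most $C(g)\,\E(X,\rho)^{1/2}$.
\end{CiteThm}

If $\rho$ fixes a point of $\partial_\infty M$, Lemma \ref{l:parabolic} provides an action $m$ by translations on $\R$ with $\E(\cdot,m)=\E(\cdot,\rho)$ and $\Lip(\cdot,m)=\Lip(\cdot,\rho)$. In that case, a harmonic map for $\rho$ will mean an $m$-equivariant harmonic function. It exists by Hodge theory, and $\R$ is itself $\CAT(-1)$.

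We recall the short proof of the following first variation formula.

\begin{prop}[see Wentworth \cite{Wentworth}]\label{p:variation}
Let $(g_t)$ be a smooth family of metrics defining points $X_t\in\Teich(S)$. If $f$ is harmonic for $g_0$ and $\rho$, with Hopf differential $\Phi$, then
\[\frac{d}{dt}\Big|_{t=0}\E(X_t,\rho)=\frac{d}{dt}\Big|_{t=0}E_{g_t}(f)=-\frac12\int_S\langle\dot g_0,\Phi+\bar\Phi\rangle\,\Vol_{g_0}.\]
\end{prop}

\begin{proof}
The second equality is a direct computation. Let $f_t$ be harmonic for $g_t$, so that $E_{g_0}(f_t)\to\E(X_0,\rho)$. By convexity of the distance, the pointwise midpoint $f'_t$ of $f$ and $f_t$ satisfies
\[|df_t'|^2\leq\tfrac12|df|^2+\tfrac12|df_t|^2-\tfrac14(|df|-|df_t|)^2.\]
Integrating over the unit tangent bundle and using $E_{g_0}(f_t')\geq\E(X_0,\rho)$, we get $f_t^*g_M\to f^*g_M$ in $L^1$. Hence the two outer terms in
\[E_{g_t}(f_t)-E_{g_0}(f_t)\leq\E(X_t,\rho)-\E(X_0,\rho)\leq E_{g_t}(f)-E_{g_0}(f)\]
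differ by $o(t)$.
\end{proof}

In particular, $\Phi$ depends only on $X_0$ and $\rho$. We denote it $\PPhi(X_0,\rho)$. For Fuchsian representations we use the following classical results, where $g_P$ is the metric of $\H^2$.

\begin{CiteThm}[\cite{Sampson,SY,Hitchin,Wolf,Tromba}]
For $X,j\in\Teich(S)$, the $j$-equivariant harmonic map $h:\tilde X\to\H^2$ is a diffeomorphism. Thus $H_h>|\phi_h|$, and in a conformal coordinate
\begin{equation}\label{e:classical}
\Delta\log H_h=2(H_h-L_h).
\end{equation}
The map $(X,j)\mapsto\PPhi(X,j)$ is a homeomorphism from $\Teich(S)\times\Teich(S)$ onto the bundle of holomorphic quadratic differentials over $\Teich(S)$. The function $\E(\cdot,j)$ is proper.
\end{CiteThm}

\subsection{The distance between two harmonic maps}

We will use Reshetnyak's majorization theorem \cite{Reshetnyak} in the following form. Given a geodesic quadrilateral in $M$, there is a convex, possibly degenerate, quadrilateral in $\H^2$ and a $1$-Lipschitz map from it to $M$ that sends each side isometrically onto the corresponding side.

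\begin{lem}\label{l:distance}
Let $f_0,f_1$ be energy minimizing Lipschitz maps from a disc of $\C$ to $M$, and let $D=d(f_0,f_1)$. In the sense of distributions,
\begin{itemize}
\item[$(i)$] $\Delta D\geq\sigma_{f_0}\tanh D$;
\item[$(ii)$] if $f_1$ is constant, $\Delta\cosh D\geq2e_{f_0}\cosh D$.
\end{itemize}
\end{lem}

\begin{proof}
The function $G(z,z')=d(f_0(z),f_1(z'))$ is Lipschitz. By the theorems of Rademacher and Fubini, for almost every small $c\in\C$ it is differentiable at $(z,z+c)$ for almost every $z$. It suffices to prove the inequalities for $f_1(\cdot+c)$ and let $c\to0$. So we assume that $G$ is differentiable at $(z,z)$ for almost every $z$, and call $\beta_0,\beta_1$ its two partial differentials there.

Let $\eta\geq0$ be Lipschitz with compact support in $\{D>0\}$. For small $\epsilon>0$, let $f_k^\epsilon(z)$ be the point of the segment $[f_0(z),f_1(z)]$ at distance $\epsilon\eta(z)$ from $f_k(z)$, for $k=0,1$. These maps are Lipschitz and agree with $f_k$ outside the support of $\eta$.

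Fix $\xi\in\{1,i\}$ and a point $z$ with $D(z)>0$ at which all the derivatives below exist. Majorize the quadrilateral $f_0(z)$, $f_0(z+t\xi)$, $f_1(z+t\xi)$, $f_1(z)$ by a quadrilateral $p,p_t,q_t,q$ of $\H^2$, with $p,q$ independent of $t$. Along some sequence $t\to0^+$, the vectors $\exp_p^{-1}(p_t)/t$ and $\exp_q^{-1}(q_t)/t$ converge. Let $(\tau_0,a)$ and $(\tau_1,b)$ be the components of their limits in a parallel orthonormal frame along $[p,q]$ whose first vector points from $p$ to $q$. The side lengths give
\[\tau_0^2+a^2=|df_0(\xi)|^2,\qquad\tau_1^2+b^2=|df_1(\xi)|^2,\qquad\tau_1-\tau_0=\partial_\xi D.\]
The two diagonals give $\beta_0(\xi)\leq-\tau_0$ and $\beta_1(\xi)\leq\tau_1$. Since $\beta_0(\xi)+\beta_1(\xi)=\partial_\xi D$, both are equalities. Therefore
\begin{equation}\label{e:a}
a^2=|df_0(\xi)|^2-\beta_0(\xi)^2.
\end{equation}
The majorizing map is $1$-Lipschitz, so the formula for Jacobi fields in $\H^2$ yields
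\begin{align*}
|df_0^\epsilon(\xi)|^2&\leq(\tau_0+\epsilon\partial_\xi\eta)^2+\Big(\frac{a\sinh(D-\epsilon\eta)+b\sinh(\epsilon\eta)}{\sinh D}\Big)^2,\\
|df_1^\epsilon(\xi)|^2&\leq(\tau_1-\epsilon\partial_\xi\eta)^2+\Big(\frac{b\sinh(D-\epsilon\eta)+a\sinh(\epsilon\eta)}{\sinh D}\Big)^2.
\end{align*}
Adding and expanding, we obtain, uniformly in $z$,
\begin{equation}\label{e:expand}
\sum_{k=0,1}\big(|df_k^\epsilon(\xi)|^2-|df_k(\xi)|^2\big)\leq-2\epsilon\,\partial_\xi\eta\,\partial_\xi D-2\epsilon\eta\,Q_\xi+O(\epsilon^2),
\end{equation}
where
\[Q_\xi=\frac{(a^2+b^2)\cosh D-2ab}{\sinh D}\geq a^2\tanh D.\]

The quadratic form $f_0^*g_M-\beta_0^2$ is non-negative, by the triangle inequality. Its trace is thus at least its value on a unit vector of $\ker\beta_0$, which is at least $\sigma_{f_0}$. By \eqref{e:a}, $Q_1+Q_i\geq\sigma_{f_0}\tanh D$. Sum \eqref{e:expand} over $\xi$, integrate, and use the minimality of $f_0$ and $f_1$. Letting $\epsilon\to0$ gives
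\[-\int\nabla\eta\cdot\nabla D\geq\int\eta\,\sigma_{f_0}\tanh D,\]
which is $(i)$ on $\{D>0\}$. If $f_1$ is constant, then $b=0$ and $\beta_0=dD$, so $Q_1+Q_i=(2e_{f_0}-|\nabla D|^2)\coth D$. The test function $\eta\sinh D$ then gives $(ii)$ on $\{D>0\}$.

For an arbitrary test function $\eta\geq0$, apply these inequalities to $\eta\,\chi(D)$, where $\chi\geq0$ is non-decreasing, Lipschitz, and vanishes near $0$. The term containing $\chi'$ is non-positive on the left-hand side and can be dropped. Let $\chi$ increase to the indicator function of $(0,\infty)$. We conclude because $\nabla D=0$ almost everywhere on $\{D=0\}$, and so does $e_{f_0}$ when $f_1$ is constant.
\end{proof}

\subsection{A sharp Bochner inequality}

Let $f$ be a harmonic map, viewed in a conformal coordinate. For a holomorphic function $v$, set
\[N_v=|df(v)|=\big(e|v|^2+2\Re(\phi v^2)\big)^{1/2}.\]

\begin{lem}\label{l:Nv}
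We have $\Delta N_v\geq\sigma N_v$ in the sense of distributions.
\end{lem}

\begin{proof}
On a smaller disc and for small $t>0$, the map $z\mapsto z+tv(z)$ is a conformal embedding. So $f_1(z)=f(z+tv(z))$ is energy minimizing. The functions $d(f,f_1)/t$ are uniformly bounded and converge almost everywhere to $N_v$. Divide Lemma \ref{l:distance}$(i)$ by $t$ and pass to the limit.
\end{proof}

In particular, $N_1$ and $N_i$ agree almost everywhere with bounded subharmonic functions. Such a function is upper semi-continuous, and the mean value inequality then shows that every point is a Lebesgue point. We use these representatives to define $e=\frac12(N_1^2+N_i^2)$ everywhere, and then $H$, $L$, $\sigma$ and $N_v$ by the formulas above. Every point is a Lebesgue point of all these functions. Hence their values are compatible with changes of coordinates, and each $N_v$ equals its subharmonic representative. Finally, $H=\frac12\big(e+\sqrt{e^2-4|\phi|^2}\big)$ is upper semi-continuous.

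The next statement says that, in the viscosity sense, \eqref{e:classical} persists as an inequality.

\begin{prop}\label{p:Bochner}
Suppose that $H(z_0)>|\phi(z_0)|$. Let $u$ be a $C^2$ function with $u\geq\log H$ near $z_0$ and $u(z_0)=\log H(z_0)$. Then $\Delta u(z_0)\geq2(H-L)(z_0)$.
\end{prop}

\begin{proof}
Rotate the coordinate so that $\phi(z_0)\geq0$. Let $v$ be an affine holomorphic function with $v(z_0)=1$, whose derivative will be chosen below. Set
\[A=\exp(u/2)\,v,\qquad B=\exp(-u/2)\,\overline{\phi v},\qquad V=A+B.\]
Then $|V|^2=\big(\exp(u)+|\phi|^2\exp(-u)\big)|v|^2+2\Re(\phi v^2)$. The function $x\mapsto x+|\phi|^2/x$ is increasing for $x\geq|\phi|$, so $|V|\geq N_v$ near $z_0$. At $z_0$ we have $V=N_v=\sqrt H+\sqrt L>0$.

Since $z_0$ is a Lebesgue point of $\sigma N_v$, Lemma \ref{l:Nv} and Green's formula show that the mean of $N_v$ on the circle of radius $r$ around $z_0$ is at least $N_v(z_0)+\frac{r^2}4(\sigma N_v)(z_0)+o(r^2)$. Comparing with the Taylor expansion of $|V|$, we get
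\begin{equation}\label{e:lower}
\Delta|V|\geq(\sqrt H-\sqrt L)^2(\sqrt H+\sqrt L)\quad\text{at }z_0.
\end{equation}

To compute the left-hand side, use the unitary connection on the trivial line bundle given by $\nabla_z=\partial_z+\frac12u_z$ and $\nabla_{\bar z}=\partial_{\bar z}-\frac12u_{\bar z}$. We have $\nabla_{\bar z}A=0$, $\nabla_zB=0$ and $[\nabla_{\bar z},\nabla_z]=\frac14\Delta u$. Hence
\[(\nabla_x^2+\nabla_y^2)V=2(\nabla_z\nabla_{\bar z}+\nabla_{\bar z}\nabla_z)V=\tfrac12\Delta u\,(A-B).\]
The derivatives $\nabla_xV$ and $\nabla_yV$ are real at $z_0$ exactly when $\nabla_zA=\overline{\nabla_{\bar z}B}$ there, that is, when
\[\sqrt H\,(v'+u_z)=\frac1{\sqrt H}(\phi'+\phi v'-u_z\phi).\]
The coefficient of $v'$ in this equation is $\sqrt H-\sqrt L\neq0$, so we can choose $v'$ to solve it. As $V(z_0)$ is real, we then have $|\nabla V|=|\nabla|V||$ at $z_0$. Therefore, at that point,
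\[\Delta|V|=\Re\big((\nabla_x^2+\nabla_y^2)V\big)=\tfrac12\Delta u\,(\sqrt H-\sqrt L).\]
Together with \eqref{e:lower}, this proves the proposition.
\end{proof}

\subsection{Comparison with the Fuchsian harmonic map}

For Riemannian targets, the following is the main result of \cite{DT}.

\begin{thm}\label{t:Schwarz}
Let $g$ be a metric on $S$. Let $f:\tilde S\to M$ and $h:\tilde S\to\H^2$ be harmonic maps for $g$, equivariant under $\rho$ and under $j\in\Teich(S)$ respectively, with the same Hopf differential. Write $h^*g_P-f^*g_M=\mu g$. Then either $\inf\mu>0$ and $f\circ h^{-1}$ is $\lambda$-Lipschitz for some $\lambda<1$, or $\mu\equiv0$ and $f\circ h^{-1}$ is an isometric embedding.
\end{thm}

\begin{proof}
The function $w=\log(H_f/H_h):S\to[-\infty,\infty)$ is upper semi-continuous, so it has a maximum. Choose $k\in(0,1)$ with $|\phi|\leq kH_h$ on $S$. Suppose that a $C^2$ function $\psi$ touches $w$ from above at a point where $w>\log k$. Then $H_f>|\phi|$ at this point. Applying Proposition \ref{p:Bochner} to $\psi+\log H_h$ and subtracting \eqref{e:classical}, we get
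\begin{equation}\label{e:w}
\Delta\psi\geq2H_h\big(\exp(w)-1\big)+2L_h\big(1-\exp(-w)\big)
\end{equation}
at this point. Taking $\psi$ constant shows that $\max w\leq0$.

Suppose that $\max w<0$. Where $H_f>0$, the inequalities $|\phi|\leq H_f$ and $|\phi|\leq kH_h$ give
\[e_h-e_f=(H_h-H_f)\Big(1-\frac{|\phi|^2}{H_hH_f}\Big)\geq\big(1-\exp(\max w)\big)(1-k)H_h.\]
The bound is clear where $H_f=0$. Thus $\inf\mu>0$, and $f^*g_M\leq\lambda^2h^*g_P$ for some $\lambda<1$ by compactness of $S$. This is the first alternative.

Suppose that $\max w=0$, and set $W=\max(w,\log k)$. By \eqref{e:w}, in each relatively compact chart $W$ is a viscosity subsolution of $\Delta W\geq CW$ for some $C>0$. (At a point where $W=\log k$, a function touching $W$ from above has a local minimum, so the inequality holds there too.) By the strong maximum principle for upper semi-continuous viscosity subsolutions \cite{BDL}, the non-positive function $W$ vanishes near each of its zeros. Hence $w\equiv0$, so $\mu\equiv0$ and $f\circ h^{-1}$ is $1$-Lipschitz.

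Now fix $z_0\in\tilde S$ and consider
\[U=\cosh d(h,h(z_0))-\cosh d(f,f(z_0))\geq0.\]
For $h$, the inequality of Lemma \ref{l:distance}$(ii)$ is an equality, because $\cosh d(\cdot,p)$ has Hessian $\cosh d(\cdot,p)\,g_P$ on $\H^2$. Since $e_f=e_h$, we get $\Delta U\leq2e_hU$ in the sense of distributions. As $U(z_0)=0$, the strong maximum principle for weak supersolutions gives $U\equiv0$. The point $z_0$ is arbitrary, so $f\circ h^{-1}$ preserves distances.
\end{proof}

\section{The homeomorphism from $\Teich(S)$ to $\Dom(\rho)$}\label{s:homeo}

\subsection{Construction of the map $\PPsi_\rho$}

As in \cite{DT}, let $\PPsi_\rho(X)$ be the unique $j\in\Teich(S)$ with $\PPhi(X,j)=\PPhi(X,\rho)$. If $\rho$ is not Fuchsian on a plane, the second alternative of Theorem \ref{t:Schwarz} is excluded. (When $\rho$ fixes a point at infinity, this is because the target has been replaced by $\R$.) Thus $\PPsi_\rho$ takes values in $\Dom(\rho)$.

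Following \cite{Tholozan}, we study this map through the functional
\[\F_{j,\rho}(X)=\E(X,j)-\E(X,\rho).\]

\subsection{Injectivity and surjectivity}

\begin{prop}\label{p:min}
We have $\PPsi_\rho(X)=j$ if and only if $\F_{j,\rho}$ attains its minimum at $X$. If $\rho$ is not Fuchsian on a plane, the minimum is attained at no more than one point.
\end{prop}

\begin{proof}
Let $g$ represent $X$. If $X$ is a minimum, apply Proposition \ref{p:variation} to $j$ and to $\rho$, with $\dot g_0=\Re(\PPhi(X,j)-\PPhi(X,\rho))$. This gives $\PPhi(X,j)=\PPhi(X,\rho)$.

Conversely, assume that $\PPsi_\rho(X)=j$, and take $f,h,\mu$ as in Theorem \ref{t:Schwarz}. Let $X'\in\Teich(S)$. The harmonic map from $X'$ to $(S,h^*g_P)$ is a diffeomorphism isotopic to the identity. Pushing forward by it, we represent $X'$ by a metric $g'$ for which $h$ is harmonic. Then
\[\F_{j,\rho}(X')\geq E_{g'}(h)-E_{g'}(f)=\int_S\mu\,\tfrac12\Tr_{g'}(g)\Vol_{g'}\geq\int_S\mu\,\Vol_g=\F_{j,\rho}(X).\]
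The second inequality uses $\mu\geq0$ and the inequality of arithmetic and geometric means. If $\rho$ is not Fuchsian on a plane, then $\mu>0$. Equality then forces $g'$ to be conformal to $g$, and so $X'=X$.
\end{proof}

Hence $\PPsi_\rho$ is injective when $\rho$ is not Fuchsian on a plane. Next, composing $h$ with an equivariant Lipschitz map shows that $\E(X,\rho)\leq\Lip(j,\rho)^2\,\E(X,j)$. Therefore
\begin{equation}\label{e:proper}
\F_{j,\rho}\geq\big(1-\Lip(j,\rho)^2\big)\,\E(\cdot,j).
\end{equation}
If $j\in\Dom(\rho)$, the continuous function $\F_{j,\rho}$ is thus proper and non-negative, so it has a minimum. By Proposition \ref{p:min}, $\PPsi_\rho$ maps $\Teich(S)$ onto $\Dom(\rho)$.

\subsection{Bi-continuity of $\PPsi$}

By Proposition \ref{p:continuity} of the appendix, $\E$ is continuous and $\Lip$ is upper semi-continuous on $\Teich(S)\times\Hom(\Gamma,\Isom(M))$. This space need not be metrizable, so we argue with nets.

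Let $(X_i,\rho_i)\to(X,\rho)$ and $j_i=\PPsi_{\rho_i}(X_i)$. The $L^1$ norm of $\PPhi(X_i,j_i)=\PPhi(X_i,\rho_i)$ is at most $\frac12\E(X_i,\rho_i)$, so it is eventually bounded. Hence $j_i$ eventually stays in a compact set. Let $j$ be a cluster point. Since $X_i$ minimizes $\F_{j_i,\rho_i}$ and $\E$ is continuous, $X$ minimizes $\F_{j,\rho}$. Thus $j=\PPsi_\rho(X)$, and $\PPsi$ is continuous.

Now let $(j_i,\rho_i)\to(j,\rho)$ with $j_i\in\Dom(\rho_i)$ and $j\in\Dom(\rho)$, and set $X_i=\PPsi_{\rho_i}^{-1}(j_i)$. Eventually $\Lip(j_i,\rho_i)\leq\lambda$ for some $\lambda<1$. Fix $Y\in\Teich(S)$. By \eqref{e:proper},
\[(1-\lambda^2)\,\E(X_i,j_i)\leq\F_{j_i,\rho_i}(X_i)\leq\F_{j_i,\rho_i}(Y)\leq\E(Y,j_i).\]
So $\E(X_i,j)\leq\Lip(j_i,j)^2\,\E(X_i,j_i)$ is eventually bounded, and $X_i$ eventually stays in a compact set. Any cluster point minimizes $\F_{j,\rho}$, hence equals $\PPsi_\rho^{-1}(j)$. Thus $\PPsi^{-1}$ is continuous.

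Both maps are invariant under conjugation of $\rho$, and the projection onto $\Rep(S,\Isom(M))$ is open. They therefore descend to mutually inverse homeomorphisms. This proves Theorem~\ref{t:main}.

\section{Lipschitz constants smaller than $1$}\label{s:sharp}

In this section $g\geq2$ denotes the genus of $S$. We write $\ell_j(\delta)$ for the length of a curve $\delta$ in the structure $j$, and $l(\cdot)$ for the translation length of an isometry.

\subsection{Construction of the representations}

Pair the sides of a $2g$-gon according to the word $a_1b_1a_1^{-1}b_1^{-1}\cdots$ if $g$ is even, and $a_1a_1\cdots a_ga_g$ if $g$ is odd. All vertices are identified. Truncating them gives a compact surface $N$ with one boundary component and $\chi(N)=1-g$, orientable exactly when $g$ is even. Let $W$ be its orientation double cover, which consists of two copies of $N$ if $g$ is even. Gluing the two boundary components of $W$ by the deck involution gives a closed orientable surface of genus $g$, which we identify with $S$. We obtain a folding map $q:S\to N$ and a simple closed curve $c=q^{-1}(\partial N)$.

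For $n\in\{2,3,\dots,\infty\}$, let $P_n$ be the regular hyperbolic $2g$-gon with angles $\pi/(gn)$, which is ideal if $n=\infty$. Let $\mathcal P_n$ be the tiling of $\H^2$ generated by the reflections in its sides. The side pairings that match midpoints preserve $\mathcal P_n$ and define a representation $\theta_n:\pi_1(N)\to\Isom(\H^2)$. The representation $\theta_\infty$ makes the interior of $N$ a hyperbolic surface with one cusp. For finite $n$, $\theta_n$ sends the boundary loop to a rotation of angle $2\pi/n$ around a vertex. There is a $(\theta_\infty,\theta_n)$-equivariant developing map $p_n$ from $\mathcal P_\infty$, with its ideal vertices added, to $\mathcal P_n$. It sends tiles homeomorphically to tiles and is a local homeomorphism away from the vertices. For finite $n$, we set
\[\rho_n=\theta_n\circ q_*:\Gamma\to\Isom(\H^2).\]
This representation preserves orientation when $g$ is even.

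\begin{lem}\label{l:nonempty}
For every finite $n$, $\inf_j\Lip(j,\rho_n)=0$.
\end{lem}

\begin{proof}
The paired sides form $g$ disjoint arcs in $N$. Their preimages are disjoint simple closed curves $c_1,\dots,c_g$ with connected complement in $S$. Choose $j$ so that they are all very short. They then have disjoint collars of arbitrarily large width. Each component of the complement of the lifted collars in $\tilde S$ corresponds, through $q$ and $p_n$, to a tile of $\mathcal P_n$; map it to the center of that tile. Map each lifted collar to the segment joining the two corresponding adjacent centers, affinely in the signed distance to its core. This map is $(j,\rho_n)$-equivariant, and its Lipschitz constant tends to $0$ as the widths tend to infinity.
\end{proof}

\subsection{Twisting numbers}

We use a variant of the usual twisting number around $c$; compare \cite{MM}. Realize all curves as geodesics for some hyperbolic metric on $S$. Call the lifts of $c$ to $\tilde S$ \emph{walls}, and the closures of the components of their complement \emph{regions}. The lift of $q$ identifies each region with $\tilde N$. A wall $w$ thus determines an ideal vertex of $\mathcal P_\infty$, and by $p_n$ a vertex $o(w)$ of $\mathcal P_n$. We have $o(\gamma w)=\rho_n(\gamma)o(w)$.

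Fix a wall $w_0$, with adjacent regions $R^-$ and $R^+$, and let $c$ also denote a generator of its stabilizer. Place $\mathcal P_\infty$ in the upper half-plane so that $w_0$ corresponds to $\infty$ and $c$ acts by $z\mapsto z+1$. The tiles at $\infty$ are then bounded by vertical lines spaced $1/(2g)$ apart. Every other wall $w$ of $R^\pm$ corresponds to a point $x(w)\in\R$.

Let $\delta$ be a simple closed curve with $i(\delta,c)>0$. A lift $\tilde\delta$ that crosses $w_0$ leaves $R^-\cup R^+$ through a wall $w^-$ of $R^-$ and a wall $w^+$ of $R^+$. Let $\Tw(\delta)$ be the set of the numbers $x(w^+)-x(w^-)$ obtained from all such lifts. One of the two Dehn twists $T$ around $c$ has a lift that acts trivially on the walls of $R^-$ and as $c$ on those of $R^+$. Hence
\begin{equation}\label{e:Dehn}
\Tw(T\delta)=\Tw(\delta)+1.
\end{equation}

\begin{lem}\label{l:twist}
If $t\in\Tw(\delta)$ and $t'\in\Tw(\delta')$, then $|t-t'|\leq4\,i(\delta,\delta')+1$.
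\end{lem}

\begin{proof}
Let $\tilde\delta,\tilde\delta'$ be lifts giving $t,t'$, with walls $w^\pm,w'^\pm$. At least $|t-t'|-1$ integers $m$ lie strictly between $x(w^-)-x(w'^-)$ and $x(w^+)-x(w'^+)$. For each of them, $\tilde\delta$ and $c^m\tilde\delta'$ exit $R^-$ and $R^+$ in opposite orders, so they cross at a point $y_m$ of the interior $R$ of $R^-\cup R^+$. The pair $(y_m,c^{-m}y_m)\in(\tilde\delta\cap R)\times(\tilde\delta'\cap R)$ determines $m$, and both of its entries lie over the same crossing of $\delta$ and $\delta'$. A point of $S$ has at most two preimages in $\tilde\delta\cap R$, and at most two in $\tilde\delta'\cap R$. So there are at most $4\,i(\delta,\delta')$ such integers.
\end{proof}

\begin{lem}\label{l:long}
There is a sequence $\Lambda_n\to+\infty$ such that, if some $t\in\Tw(\delta)$ is at distance at least $n/4$ from $n\Z$, then $l(\rho_n(\delta))\geq\Lambda_n$.
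\end{lem}

\begin{proof}
We may assume $n\geq12$. Let $(w_k)_{k\in\Z}$ be the successive walls crossed by a lift of $\delta$, and let $o_k=o(w_k)$. The arc between $w_k$ and $w_{k+1}$ projects to an essential simple arc of $W$. So the geodesic $s$ joining the corresponding ideal vertices of $\mathcal P_\infty$ projects to a simple geodesic in the cusped interior of $W$.

Let $\Pi$ be the union of the finitely many tiles crossed by $s$, or one tile containing $s$ if $s$ is a side. We claim that at most $2g+1$ tiles of $\Pi$ share a given ideal vertex. At an endpoint of $s$ there is only one. If any other vertex is placed at $\infty$, with stabilizer generated by $z\mapsto z+1$, then $s$ does not cross its translate. Its endpoints are thus at distance at most $1$, which proves the claim.

Replace each tile of $\Pi$ by a copy of $P_n$. This gives a hyperbolic disc with piecewise geodesic boundary and all angles at most $(2g+1)\pi/(gn)<\pi$. Such a disc develops injectively onto a convex polygon, here $p_n(\Pi)$. It follows that $o_k\neq o_{k+1}$, and that $[o_k,o_{k+1}]$ leaves each of its endpoints inside the image of the corresponding end tile of $\Pi$.

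Translate $w_k$ to $w_0$. The map $p_n$ sends the consecutive tiles at $\infty$, of width $1/(2g)$, to consecutive tiles at $o(w_0)$, of angle $\pi/(gn)$. So, in a suitable angular coordinate at $o(w_0)$, the two adjacent segments have directions $2\pi x(w^\pm)/n$, each with an error of at most $\pi/(gn)$. By Lemma \ref{l:twist} with $\delta'=\delta$, the number $x(w^+)-x(w^-)$ is within $1$ of $t$. Hence the angle at $o_k$ between $o_{k-1}$ and $o_{k+1}$ is at least
\[\frac\pi2-\frac{2\pi}n-\frac{2\pi}{gn}\geq\frac\pi4.\]

Distinct vertices of $\mathcal P_n$ are at distance at least $D_n$, where $D_n$ is the distance from a vertex of $P_n$ to the sides not containing it, and $D_n\to+\infty$. A broken geodesic of $\H^2$ with angles at least $\pi/4$ and sufficiently long edges is a quasi-geodesic: there is a universal constant $C$ such that $d(o_0,o_k)\geq k(D_n-C)$ for $k\geq0$ and large $n$. Since $\rho_n(\delta)$ shifts the sequence $(o_k)$ by $i(\delta,c)\geq1$, we get $l(\rho_n(\delta))\geq D_n-C$.
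\end{proof}

\subsection{The curve $c$ cannot be pinched}

Fix $\alpha\in(0,1)$.

\begin{lem}\label{l:area}
If $n\geq2/(1-\alpha^2)$ and $\Lip(j,\rho_n)<\alpha$, then $\ell_j(c)\geq\pi(1-\alpha^2)$.
\end{lem}

\begin{proof}
Let $W_0$ be a component of $W$, and $b\in\{1,2\}$ the number of its boundary components. For the metric $j$ it has area $2\pi(g-1)b$ and boundary length $b\,\ell_j(c)$. The group $\rho_n(\pi_1(W_0))$ preserves the area form $\omega$ of $\H^2$. For a wall $w$, let $\eta_w=(\cosh r-1)\,d\theta$, in polar coordinates centered at $o(w)$. This is a rotation invariant primitive of $\omega$, of norm $\tanh(r/2)<1$. For an equivariant Lipschitz map $f:\tilde W_0\to\H^2$, set
\[\mathcal A(f)=\int_{W_0}f^*\omega-\int_{\partial W_0}f^*\eta,\]
where $\eta=\eta_w$ along the wall $w$. Stokes' formula, applied to a geodesic homotopy, shows that $\mathcal A(f)$ does not depend on $f$. Taking a map that collapses each wall $w$ to $o(w)$ and covers the tiles as $p_n$ does, we find
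\[|\mathcal A|=b\,\mathrm{Area}(P_n)=b\Big(2\pi(g-1)-\frac{2\pi}n\Big).\]
Taking an $\alpha$-Lipschitz map, we find $|\mathcal A|\leq2\pi(g-1)b\,\alpha^2+b\,\ell_j(c)$. Thus
\[\ell_j(c)\geq2\pi(g-1)(1-\alpha^2)-\frac{2\pi}n\geq\pi(1-\alpha^2).\qedhere\]
\end{proof}

\begin{lem}\label{l:Bers}
There is $B=B(g,\alpha)$ such that, if $\ell_j(c)\geq\pi(1-\alpha^2)$, then some simple closed curve $\delta$ satisfies $i(\delta,c)>0$ and $\ell_j(\delta)<B$.
\end{lem}

\begin{proof}
By Bers' theorem \cite{Buser}, $j$ has a pants decomposition whose lengths are bounded in terms of $g$. If one of its curves crosses $c$, we are done. Otherwise $c$ belongs to the decomposition, and its length is bounded above and below. In each adjacent pair of pants, the simple orthogeodesic arcs with both ends on $c$ then have bounded length, by the hexagon formulas. Joining one or two of these arcs by subarcs of $c$ gives $\delta$.
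\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}

By the collar lemma \cite{Buser}, two simple closed geodesics of length less than $B$ on a hyperbolic surface intersect at most $I$ times, where $I$ depends only on $B$. Neither $B$ nor $I$ depends on $n$. Choose $n$ such that
\[n\geq2/(1-\alpha^2),\qquad\Lambda_n\geq B,\qquad n>8I+2.\]
Let $\beta\in(0,\alpha]$ and $\Omega=\{j\mid\Lip(j,\rho_n)<\beta\}$. This set is not empty, by Lemma \ref{l:nonempty}.

Let $j\in\Omega$. By Lemmas \ref{l:area} and \ref{l:Bers}, there is a simple closed curve $\delta$ crossing $c$ with $\ell_j(\delta)<B$. Any such curve satisfies $l(\rho_n(\delta))\leq\ell_j(\delta)<\Lambda_n$. By Lemma \ref{l:long}, every $t\in\Tw(\delta)$ therefore satisfies $|t-n\nu|<n/4$ for some integer $\nu$. By Lemma \ref{l:twist}, another choice of $\delta$ and $t$ changes $t$ by at most $4I+1<n/2$. So $\nu=\nu(j)$ depends only on $j$. The condition $\ell_j(\delta)<B$ is open, hence $\nu:\Omega\to\Z$ is locally constant.

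Since $\rho_n(c)^n=1$, the mapping class $T^n$ preserves the conjugacy class of $\rho_n$, and so it preserves $\Omega$. By \eqref{e:Dehn}, $\nu(T^n\cdot j)=\nu(j)+1$. Thus $\nu$ is onto, and $\Omega$ has infinitely many connected components.\qed

\appendix

\section{Continuity of the energy}

Here $M$ is a complete $\CAT(-1)$ space, and $g$ is a hyperbolic metric on $S$ representing a point $X$ (or $j$) of $\Teich(S)$. For Riemannian targets, the results of this appendix are contained in \cite{Tholozan}; see also \cite{GK}, from which we borrow the use of barycenters. We refer to \cite{BH} for projections, Busemann functions and ultralimits.

\subsection{Almost equivariant maps}

Choose a smooth compactly supported function $\chi\geq0$ on $\tilde S$ with $\sum_\gamma\chi(\gamma^{-1}x)=1$, and a closed ball $K$ whose interior contains its support. The \emph{defect} of a map $u:K\to M$ with respect to $\rho$ is
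\[\delta(u,\rho)=\sup\{d(u(\gamma x),\rho(\gamma)u(x))\mid x\in K,\ \gamma x\in K\}.\]
Only finitely many $\gamma$ occur here.

\begin{lem}\label{l:glue}
Let $u:K\to M$ be Lipschitz, with $|du|\leq\mathbf n$ almost everywhere for some $\Gamma$-invariant function $\mathbf n$ on $T\tilde S$. Then there is a $\rho$-equivariant Lipschitz map $\bar u:\tilde S\to M$ such that $d(\bar u,u)\leq\delta(u,\rho)$ on $K$ and, almost everywhere,
\[|d\bar u(\xi)|\leq\mathbf n(\xi)+C\,\delta(u,\rho)\,|\xi|.\]
The constant $C$ depends only on $\chi$ and $g$.
\end{lem}

\begin{proof}
Let $\bar u(x)$ be the barycenter of the points $\rho(\gamma)u(\gamma^{-1}x)$, with weights $\chi(\gamma^{-1}x)$. This map is equivariant. In a complete $\CAT(0)$ space, the barycenter is $1$-Lipschitz for the $L^1$ Wasserstein distance \cite[Theorem 6.3]{Sturm}, which gives the first estimate. To pass from $x$ to a nearby point $y$, first move the points while keeping the weights, and then change the weights. The first step contributes at most $\mathbf n(\xi)$ to the derivative. The second moves a mass at most $C\,d(x,y)$ between points at mutual distance at most $\delta(u,\rho)$.
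\end{proof}

\begin{lem}\label{l:parabolic}
Suppose that $\rho$ fixes a point of $\partial_\infty M$. Then there is a morphism $m:\Gamma\to\R$ such that:
\begin{itemize}
\item[$(i)$] there is a $(\rho,m)$-equivariant $1$-Lipschitz function $M\to\R$;
\item[$(ii)$] for every $m$-equivariant Lipschitz function $v:\tilde S\to\R$ and every $\epsilon>0$, there is a $\rho$-equivariant Lipschitz map $f$ with $|df(\xi)|\leq|dv(\xi)|+\epsilon|\xi|$ almost everywhere.
\end{itemize}
In particular, $\E(\cdot,\rho)=\E(\cdot,m)$ and $\Lip(\cdot,\rho)=\Lip(\cdot,m)$.
\end{lem}

\begin{proof}
Let $r$ be a ray to the fixed point and $b(y)=\lim_{t\to\infty}\big(t-d(y,r(t))\big)$. Then $b(\rho(\gamma)y)=b(y)+m(\gamma)$ for a morphism $m$, which proves $(i)$. For large $t$, set $u_t(x)=r(t+v(x))$ on $K$. The points $u_t(\gamma x)$ and $\rho(\gamma)u_t(x)$ lie on the asymptotic rays $r$ and $\rho(\gamma)r$, at the same level of $b$. Since $M$ is $\CAT(-1)$, their distance tends to $0$ as $t\to\infty$, uniformly in $x$. Lemma \ref{l:glue} gives $(ii)$.
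\end{proof}

\subsection{Semi-continuity in both directions}

\begin{prop}\label{p:continuity}
On $\Teich(S)\times\Hom(\Gamma,\Isom(M))$, the function $\E$ is continuous and the function $\Lip$ is upper semi-continuous.
\end{prop}

\begin{proof}
A small change of $g$ multiplies both functions by a factor close to $1$, uniformly in $\rho$. We may therefore fix $g$ and consider a net $\rho_i\to\rho$.

\emph{Upper semi-continuity.} Let $f$ be $\rho$-equivariant and Lipschitz. Since $f(K)$ is compact, $\delta(f|_K,\rho_i)\to0$. Lemma \ref{l:glue} with $\mathbf n=|df|$ proves the upper semi-continuity of both $\E$ and $\Lip$.

\emph{Lower semi-continuity of $\E$.} Fix $\epsilon>0$, $o\in M$ and $x_0\in K$. We discard initial terms of the net when needed. The numbers $\E(X,\rho_i)$ are bounded. By the theorem of Korevaar and Schoen and Lemma \ref{l:parabolic}, there are $\rho_i$-equivariant maps $f_i$, with uniformly bounded Lipschitz constants, such that $E_g(f_i)\leq\E(X,\rho_i)+\epsilon$.

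We first bring these maps to a bounded distance from $o$. For $t$ large, let $s_i=\max\big(0,d(o,f_i(x_0))-t\big)$. Let $\pi_i(y)$ be the point of $[y,o]$ at distance $\min(s_i,d(y,o))$ from $y$. Comparison of triangles with vertex $o$ shows that $\pi_i$ is $1$-Lipschitz. Set $u_i=\pi_i\circ f_i|_K$, so that $d(o,u_i(x_0))\leq t$.

If $s_i=0$, the defect of $u_i$ for $\rho_i$ vanishes. Otherwise, let $x,\gamma x\in K$ and $y=f_i(\gamma x)$. The points $u_i(\gamma x)$ and $\rho_i(\gamma)u_i(x)$ lie at distance $s_i$ from $y$ on the segments $[y,o]$ and $[y,\rho_i(\gamma)o]$. Both segments have length at least $s_i+t-C_1$, and $d(o,\rho_i(\gamma)o)\leq C_1$, with $C_1$ independent of $i$ and $t$. Comparison with $\H^2$ gives $\delta(u_i,\rho_i)\leq C_2\exp(-t)$, with $C_2$ independent of $i$ and $t$. Fix $t$ so that this is at most $\epsilon$. Lemma \ref{l:glue} then provides uniformly Lipschitz $\rho_i$-equivariant maps $\bar u_i$ with $\bar u_i(x_0)$ bounded and $E_g(\bar u_i)\leq\E(X,\rho_i)+O(\epsilon)$.

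Let $\omega$ be an ultrafilter along which $\rho_i\to\rho$ and $\E(X,\rho_i)$ tends to its lower limit. The ultrapower $M_\omega$, based at $o$, is a $\CAT(0)$ space on which $\Gamma$ acts by $\lim_\omega\rho_i$. It contains $M$ as a complete convex invariant subset, on which the action is $\rho$. Composing $\lim_\omega\bar u_i$ with the projection onto $M$, we get a $\rho$-equivariant Lipschitz map $f:\tilde S\to M$ such that
\[d(f(x),f(y))\leq\lim_\omega d(\bar u_i(x),\bar u_i(y)).\]
By equicontinuity, the limit on the right is uniform on compact sets.

Finally, for any equivariant Lipschitz map $f'$, we have
\[E_g(f')=\sup_{s>0}\ \frac1{2\pi}\int_{T^1S}\frac{d\big(f'(x_\xi(0)),f'(x_\xi(s))\big)^2}{s^2}\,d\xi,\]
where $x_\xi$ is a lift of the geodesic with initial vector $\xi$, and $d\xi$ is the Liouville measure. Indeed, each term is at most $E_g(f')$, by the Cauchy--Schwarz inequality and the invariance of $d\xi$, and the terms converge to $E_g(f')$ as $s\to0$. Hence
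\[\E(X,\rho)\leq E_g(f)\leq\lim_\omega E_g(\bar u_i)\leq\liminf_i\E(X,\rho_i)+O(\epsilon).\]
Letting $\epsilon\to0$ concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDL} M. Bardi and F. Da Lio, \emph{On the strong maximum principle for fully nonlinear degenerate elliptic equations}, Arch. Math. 73 (1999).

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{DMSV} G. Daskalopoulos, C. Mese, A. Sanders and A. Vdovina, \emph{Surface groups acting on $\CAT(-1)$ spaces}, Ergodic Theory Dynam. Systems 39 (2019).

\bibitem{DT} B. Deroin and N. Tholozan, \emph{Dominating surface group representations by Fuchsian ones}, Int. Math. Res. Not. (2016); arXiv:1311.2919.

\bibitem{DMS} F. Diaf, A. Mesbah and N. Sagman, \emph{Domination between non-Fuchsian representations and anti-de Sitter geometry}, arXiv:2511.10570.

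\bibitem{Freidin} B. Freidin, \emph{A Bochner formula for harmonic maps into non-positively curved metric spaces}, arXiv:1605.08461.

\bibitem{GK} F. Gu\'eritaud and F. Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017).

\bibitem{GKW} F. Gu\'eritaud, F. Kassel and M. Wolff, \emph{Compact anti-de Sitter $3$-manifolds and folded hyperbolic structures on surfaces}, Pacific J. Math. 275 (2015).

\bibitem{Hitchin} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).

\bibitem{Kassel} F. Kassel, \emph{Quotients compacts d'espaces homog\`enes r\'eels ou $p$-adiques}, thesis, Universit\'e Paris-Sud, 2009.

\bibitem{Kirchheim} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994).

\bibitem{KS1} N. Korevaar and R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993).

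\bibitem{KS2} N. Korevaar and R. Schoen, \emph{Global existence theorems for harmonic maps to non-locally compact spaces}, Comm. Anal. Geom. 5 (1997).

\bibitem{MB} F. Martin-Baillon, \emph{Dominating $\CAT(-1)$ surface group representations by Fuchsian ones}, arXiv:2011.03954.

\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000).

\bibitem{Mese} C. Mese, \emph{The curvature of minimal surfaces in singular spaces}, Comm. Anal. Geom. 9 (2001).

\bibitem{Reshetnyak} Yu. G. Reshetnyak, \emph{Inextensible mappings in a space of curvature no greater than $K$}, Siberian Math. J. 9 (1968).

\bibitem{Sagman} N. Sagman, \emph{Almost strict domination and anti-de Sitter $3$-manifolds}, arXiv:2105.12886.

\bibitem{Salein} F. Salein, \emph{Vari\'et\'es anti-de Sitter de dimension $3$ exotiques}, Ann. Inst. Fourier 50 (2000).

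\bibitem{Sampson} J. H. Sampson, \emph{Some properties and applications of harmonic mappings}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On univalent harmonic maps between surfaces}, Invent. Math. 44 (1978).

\bibitem{Sturm} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003).

\bibitem{Tholozan} N. Tholozan, \emph{Dominating surface group representations and deforming closed anti-de Sitter $3$-manifolds}, Geom. Topol. 21 (2017); arXiv:1403.7479.

\bibitem{Tromba} A. Tromba, \emph{Teichm\"uller theory in Riemannian geometry}, Birkh\"auser, 1992.

\bibitem{Wentworth} R. Wentworth, \emph{Energy of harmonic maps and Gardiner's formula}, Contemp. Math. 432 (2007).

\bibitem{Wolf} M. Wolf, \emph{The Teichm\"uller theory of harmonic maps}, J. Differential Geom. 29 (1989).

\bibitem{ZZZ} H.-C. Zhang, X. Zhong and X.-P. Zhu, \emph{Quantitative gradient estimates for harmonic maps into singular spaces}, arXiv:1711.05245.

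\end{thebibliography}

\end{document}
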